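\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\O{\mathcal{O}}
\def\H{\mathrm{H}}
\def\bO{\mathbf{O}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\oW{\overline{W}}
\def\pD{{}^{p}\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
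\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{A short construction of abelian Hall categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cautis's theorem that the Hall category of a quiver has a t-structure with finite length, monoidal heart. Truncations are built directly, one weight at a time, and a graded Nakayama lemma shows that they are coherent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q=(I,E)$ be a finite quiver, possibly with loops and multiple edges. For $a \in \N^I$ let $\cX_a$ be the derived stack of $a$-dimensional representations $x$ of $Q$ equipped with a nilpotent endomorphism $\phi$, taken modulo a torus $T = (\C^\times)^2$. Forgetting $x$ gives a map $p: \cX_a \to \cN_a$ to a quotient of a nilpotent cone. There is also a functor
$$\Phi: \Coh(\cX_a) \to \Coh(\cN_a)$$
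which pushes forward to the space of all pairs $(\phi,x)$, commuting or not, and then restricts to $x=0$. We equip its target with the perverse coherent t-structure, regraded as in Section \ref{sec:regrade}. Our purpose is to reprove the main theorem of \cite{Cau25}.

\begin{Theorem}[{\cite[Thm. 1.1]{Cau25}}]\label{thm:main}
Each $\Coh(\cX_a)$ has a unique t-structure which makes $\Phi$ t-exact. These t-structures are bounded and the Hall product is t-exact for them. Under this product $\H_Q := \bigoplus_a \Coh(\cX_a)^\heartsuit$ is a monoidal abelian category in which every object has finite length.
\end{Theorem}

The t-exactness of $\Phi$ is the defining property of the Koszul-perverse t-structure in \cite[Sect. 3.2]{Cau25}, so $\H_Q$ is the category constructed there. The existence of renormalized $\mathbf{r}$-matrices on $\H_Q$ is a separate theorem of that paper, which we do not revisit.

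\subsection{The argument}

Instead of lifting a t-structure along $\Phi$, we declare that $\cF$ lies in positive degrees when $p_*\cF$ does. The sheaf $p_*\cF$ need not be coherent, but it is graded by the torus which scales $x$ and each weight component is coherent. So we can truncate $\cF$ by coning off the unwanted part of each component in turn, starting from the lowest weight.

This process is infinite, and the issue is whether its outcome is coherent. A Koszul complex shows that $\Phi$ takes the resulting triangle to the truncation triangle of $\Phi(\cF)$, and Nakayama's lemma shows that $\Phi$ detects coherence. This gives the t-structure (Proposition \ref{prop:tstructure}). Finite length follows because $\Phi$ kills no nonzero object. One formula for $\Phi(\cF * \cG)$ then shows that the Hall product both preserves coherence and is t-exact (Proposition \ref{prop:exact}).

Apart from textbook material, such as base change and Grothendieck duality, we quote two results. Both concern only nilpotent cones: the construction of perverse coherent sheaves \cite{AB10}, which is needed to state Theorem \ref{thm:main}, and a dimension estimate from \cite{Lus84}.

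\subsection{Earlier work}

Koszul-perverse t-structures are due to Cautis and Williams \cite{CW23}, and their Koszul part goes back to \cite[Sect. 2.13]{BGS96}. The proof in \cite{Cau25} takes existence and finite length from \cite[Prop. 3.16, Thm. 3.1, Thm. 3.31]{CW23}, where a t-structure is lifted first to a vector bundle and then to a derived intersection. Here Lemma \ref{lem:Phi} and Proposition \ref{prop:tstructure} replace that theory. For the product, \cite{Cau25} uses an appendix on derived kernels and the description of simple objects on the ambient bundle, and quotes the case of a quiver without edges as known. We need neither of the first two, and we prove the third. No result of \cite{Cau25} or \cite{CW23} is assumed.

Several ideas below are borrowed. The two exterior algebras in Proposition \ref{prop:exact}, and the reduction to nilpotent cones which they provide, come from \cite[Sect. 3.3]{Cau25}. Building truncations from iterated cones is a standard device (cf. \cite{AJS03}). Gluing t-structures along a grading, and constructing them in a large category before checking coherence, are familiar from \cite{AP06,Pol07} (see also \cite[Sect. 3]{CW23}). Proposition \ref{prop:monoidal} is the usual argument with flags (cf. \cite{PS23}), and Proposition \ref{prop:ind} is the usual semismallness argument (cf. \cite{BFM05} for the affine Grassmannian). What we contribute is the observation that, starting from $p_*$, the whole construction can be done in one elementary step.

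\section{Hall categories and dg algebras}

We work over $\C$ and all functors are derived. We write $\QCoh$ for the stable $\infty$-category of quasi-coherent sheaves and $\Coh$ for the subcategory of bounded complexes with coherent cohomology. All our stacks have the form $[\Spec A/K]$, and we treat sheaves on them as $K$-equivariant dg $A$-modules. An object is \emph{filtered by} some given objects if it is a finite iterated extension of them.

\subsection{Koszul models}\label{sec:models}

For an $I$-graded vector space $V$ of dimension $a$ put
$$G = G_a := \prod_{i \in I} GL(V_i), \qquad W_G := \bigoplus_{e \in E} \Hom(V_{t(e)},V_{h(e)})$$
and let $N_G \subset \bigoplus_i \End(V_i)$ be the nilpotent cone.

Given a flag of graded subspaces of $V$, let $P \subset G$, $N_P \subset N_G$ and $W_P \subset W_G$ be the subvarieties of elements preserving it. Let $L$, $N_L$ and $W_L$ be the products of the groups, cones and vector spaces attached to the subquotients of the flag. Passing to the associated graded gives surjections $P \to L$, $N_P \to N_L$ and $W_P \to W_L$. A splitting of the flag identifies $N_P$ with $N_L \times \mathfrak{u}$, where $\mathfrak{u}$ is the Lie algebra of the unipotent radical of $P$.

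Let $H$ be one of $G,P,L$. The torus $T$ acts on pairs $(\phi,x) \in N_H \times W_H$ by $(t_1^2\phi, t_1^{-1}t_2x)$. Twists by characters of the first factor are called loop shifts and are written $\{n\}$. The commutator $[\phi,x] = (\phi_{h(e)}x_e - x_e\phi_{t(e)})_e$ is an equivariant map to $\oW_H$, a copy of $W_H$ on which $T$ acts by $t_1t_2$. Define
$$R_H := \C[N_H], \qquad S_H := R_H \otimes \C[W_H], \qquad A_H := \bigoplus_{j \ge 0} S_H \otimes \Lambda^j(\oW_H^\vee)[j]$$
where $A_H$ is the Koszul dg algebra with $d\xi = \xi([\phi,x])$ for $\xi \in \oW_H^\vee$. Thus $\Spec A_H$ is the derived zero locus of the commutator. We set
$$\cX_H := [\Spec A_H/(H \times T)], \qquad \cN_H := [N_H/(H \times T)].$$
For $H=G_a$ these are the stacks $\cX_a$ and $\cN_a$ of \cite{Cau25}.

The second factor of $T$ grades all our algebras and modules. We call this grading the \emph{weight}, and normalize it so that $W_H^\vee$ and $\oW_H^\vee$ have weight one (the opposite of the sign in \cite{Cau25}). The weights of $A_H$ are nonnegative, its weight zero component is $R_H$, and each component is a bounded complex of finite free $R_H$-modules.

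\subsection{The Hall product}

The maps above are compatible with commutators. They therefore induce homomorphisms $A_L \to A_P \leftarrow A_G$ and a correspondence
$$\cX_L \xleftarrow{\ \pi\ } \cX_P \xrightarrow{\ m\ } \cX_G.$$
Products of stacks and external products of sheaves are taken over $BT$. If the flag consists of one subspace of dimension $a$ with quotient of dimension $b$, then $\cX_L = \cX_a \times \cX_b$ and $\cX_G = \cX_{a+b}$.

\begin{Definition}[\cite{Cau25}]
For sheaves $\cF$ on $\cX_a$ and $\cG$ on $\cX_b$ put
$$\cF * \cG := m_*\pi^*(\cF \boxtimes \cG)[u]\{-u-v\}$$
with $u = \sum_i a_ib_i = \dim G/P$ and $v = \sum_e a_{t(e)}b_{h(e)}$.
\end{Definition}

\begin{Proposition}\label{prop:monoidal}
This product makes the homotopy category of $\bigoplus_a \QCoh(\cX_a)$ monoidal, with unit the structure sheaf of $\cX_0 = BT$.
\end{Proposition}
\begin{proof}
Let $P' \subset P$ be the stabilizers of two flags, the first refining the second. The image $P''$ of $P'$ in $L$ is a product of stabilizers of flags, and we attach spaces and algebras to it factor by factor. We have $P' = P \times_L P''$, and likewise for $N$ and $W$. Comparing generators gives
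$$A_{P'} = A_P \otimes_{A_L} A_{P''}.$$
The ordinary tensor product here is also the derived one, since $A_P$ is obtained from $A_L$ by freely adjoining even and then odd variables. As $P \to L$ is surjective, it follows that $\cX_{P'} = \cX_P \times_{\cX_L} \cX_{P''}$.

Omit the shifts for the moment. Base change in these squares identifies every bracketing of an $r$-fold product with $m_*\pi^*$ for a flag with $r$ steps. The case $r=3$ gives the associator. The case $r=4$ gives the pentagon, because base change is compatible with pasting of squares. If $a$ or $b$ is zero then $\pi$ and $m$ are identities, which gives the unit constraints.

Restoring the loop shift preserves this structure because $u+v$ is bilinear in $(a,b)$. Restoring $[u]$ amounts to transporting it along the autoequivalences $[\frac12 \dim N_{G_a}]$, because $2u = \dim N_G - \dim N_L$.
\end{proof}

\section{Nilpotent cones}

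\subsection{Perverse coherent sheaves}

Let $H$ be $G$ or $L$ and write $N = N_H$ and $\cN = \cN_H$. The group $H \times T$ has finitely many orbits on $N$. They are the nilpotent $H$-orbits and have even dimension. The variety $N$ is a complete intersection, cut out by the coefficients of characteristic polynomials. Hence, up to a character of $T$, its dualizing complex is $\O_N[\dim N]$. Put $\D := \mathcal{H}om(-,\O_N[\dim N])$.

\begin{Theorem}[{\cite[Sect. 3, Cor. 4.13, Ex. 4.15]{AB10}}]\label{thm:AB}
The subcategories
\begin{align*}
\pD^{\le 0} &:= \{\cP : \dim \supp H^n(\cP) \le -2n \text{ whenever } H^n(\cP) \ne 0\}, \\
\pD^{\ge 0} &:= \{\cP : \D\cP \in \pD^{\le 0}\}
\end{align*}
form a bounded t-structure on $\Coh(\cN)$ whose heart has finite length.
\end{Theorem}

We denote the truncations of this perverse t-structure by ${}^p\tau$. Tensoring with a finite dimensional representation of $H \times T$ clearly preserves both subcategories. So do external products, by the K\"unneth formula and because $\D$ commutes with $\boxtimes$.

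\subsection{Parabolic induction}

Consider the correspondence $\cN_L \xleftarrow{\rho} \cN_P \xrightarrow{\mu} \cN_G$ and let $u = \dim G/P$. The map $\rho$ is smooth, and $\mu$ is the quotient by $G \times T$ of the proper map $Y := G \times^P N_P \to N_G$. So we have a functor
$$\Ind := \mu_*\rho^*[u]: \Coh(\cN_L) \to \Coh(\cN_G).$$
If $\bO \subset N_G$ and $\bO' \subset N_L$ are orbits and $\phi \in \bO$ then
\begin{equation}\label{eq:lusztig}
\dim \{gP \in G/P : g^{-1}\phi g \in \bO' + \mathfrak{u}\} \le u + \tfrac12(\dim \bO' - \dim \bO).
\end{equation}
This is \cite[Prop. 1.2(b)]{Lus84}, applied to the unipotent element $1+\phi$.

\begin{Proposition}\label{prop:ind}
The functor $\Ind$ is t-exact for the perverse t-structures.
\end{Proposition}
\begin{proof}
Let $\cP \in \pD^{\le 0}$ and let $\bO$ be an orbit in the support of $H^n(\Ind \cP)$. Then $\bO$ lies in the support of $R^j\mu_*\rho^*H^l(\cP)$ for some $j,l$ with $j+l = n+u$. The support of $\rho^*H^l(\cP)$ must then meet the fiber of $Y$ over a point of $\bO$ in dimension at least $j$. By \eqref{eq:lusztig} there is an orbit $\bO' \subset \supp H^l(\cP)$ with
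$$\dim \bO \le 2u - 2j + \dim \bO' \le 2u-2j-2l = -2n.$$
Thus $\Ind$ preserves $\pD^{\le 0}$.

The $P$-modules $\mathfrak{u}$ and $\mathrm{Lie}(G)/\mathrm{Lie}(P)$ are dual, so their determinants cancel in the canonical bundle of $Y$. Ignoring characters of $T$, the dualizing complex of $Y$ is therefore $\O_Y[\dim N_L + 2u]$, and Grothendieck duality gives
$$\D \Ind \cP \cong \mu_* \mathcal{H}om(\rho^*\cP, \O_Y[\dim N_L + 2u])[-u] \cong \Ind \D\cP$$
for every $\cP$. Hence $\Ind$ also preserves $\pD^{\ge 0}$.
\end{proof}

\subsection{Regrading}\label{sec:regrade}

The second factor of $T$ acts trivially on $N$. So every $\cP \in \QCoh(\cN)$ is the sum of its weight components $\cP_k$, and there are no maps between different weights. Let $\cC \subset \QCoh(\cN)$ consist of those $\cP$ for which every $\cP_k$ is coherent and $\cP_k=0$ for $k \ll 0$. Truncating each component separately gives a t-structure on $\cC$ with
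$$\cC^{\le 0} := \{\cP : \cP_k \in \pD^{\le -k} \text{ for all } k\}, \qquad \cC^{\ge 0} := \{\cP : \cP_k \in \pD^{\ge -k} \text{ for all } k\}.$$
An object of $\cC$ is coherent exactly when it has finitely many nonzero components. So this t-structure restricts to $\Coh(\cN)$, where it is bounded and has a finite length heart by Theorem \ref{thm:AB}. The restriction is the Koszul-perverse t-structure on $\Coh(\cN)$ of \cite{Cau25}, and it is the one we use from now on.

The functors $\Ind$ and $\boxtimes$ remain t-exact, since the first preserves weights and the second adds them. Moreover, for a finite dimensional representation $U$ of $H \times T$,
\begin{equation}\label{eq:twist}
U[j] \otimes - \ \text{ is t-exact on $\cC$ if $U$ has weight $j$.}
\end{equation}

\section{Koszul-perverse sheaves}

\subsection{Restriction to the zero section}

We continue to drop the subscript $H$. For the projection $p: \cX \to \cN$ we have $p^* = A \otimes_R -$, while $p_*$ is restriction of scalars. We abbreviate $(p_*\cF)_k$ to $\cF_k$. An $A$-module $\cF$ is coherent exactly when its total cohomology is finitely generated over $S$, and in that case $p_*\cF \in \cC$. The functor of the introduction is
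$$\Phi: \QCoh(\cX) \to \QCoh(\cN), \qquad \Phi(\cF) := R \otimes_S \cF = \C \otimes_{\C[W]} \cF.$$
Both $p_*$ and $\Phi$ commute with colimits.

\begin{Lemma}\label{lem:Phi}
The functor $\Phi p^*$ is a t-exact endofunctor of $\Coh(\cN)$. If $\cF \in \QCoh(\cX)$ has weights bounded below then the following hold.
\begin{enumerate}
\item If $p_*\cF \in \cC^{\ge 1}$ then $\Phi(\cF) \in \cC^{\ge 1}$.
\item If $\cF \ne 0$ then $\Phi(\cF) \ne 0$, and the two have the same lowest weight.
\item $\cF$ is coherent if and only if $\Phi(\cF)$ is coherent.
\end{enumerate}
\end{Lemma}
\begin{proof}
The commutator vanishes at $x=0$, so $\Phi p^*\cP = \bigoplus_j \Lambda^j(\oW^\vee)[j] \otimes \cP$. The first claim now follows from \eqref{eq:twist}.

The other claims only involve the underlying $S$-module, and we prove them for equivariant $S$-modules. The Koszul resolution of $\C$ over $\C[W]$ shows that $\Phi(\cF)$ is filtered by the objects
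$$\Lambda^j(W^\vee)[j] \otimes p_*\cF, \qquad 0 \le j \le \dim W.$$
Together with \eqref{eq:twist} this gives (1). If $k$ is the lowest weight of $\cF$ then the terms with $j>0$ have weights greater than $k$. So $\Phi(\cF)$ has no weights below $k$ and the natural map $\cF_k \to \Phi(\cF)_k$ is an isomorphism. This gives (2).

If $\cF$ is coherent then its Koszul cohomology is finitely generated over $S$ and killed by $W^\vee$, so $\Phi(\cF)$ is coherent. For the converse we induct on the number of nonzero weight components of $\Phi(\cF)$. If there are none then $\cF=0$ by (2). Otherwise let $k$ be the lowest weight. Then $\cF_k \cong \Phi(\cF)_k$ is coherent over $R$, so $S \otimes_R \cF_k$ is coherent over $S$. The functor $\Phi$ takes the action map $S \otimes_R \cF_k \to \cF$ to the inclusion of the summand $\Phi(\cF)_k$. The cone of the action map is therefore coherent by induction, and hence so is $\cF$.
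\end{proof}

\subsection{Truncations}

\begin{Proposition}\label{prop:tstructure}
There is a unique t-structure on $\Coh(\cX)$ for which $\Phi$ is t-exact. It is bounded, its heart has finite length, and
\begin{equation}\label{eq:positive}
\Coh(\cX)^{\ge 1} = \{\cG \in \Coh(\cX) : p_*\cG \in \cC^{\ge 1}\}.
\end{equation}
\end{Proposition}
\begin{proof}
Take \eqref{eq:positive} as a definition and let $\Coh(\cX)^{\le 0}$ be its left orthogonal. These subcategories are stable under $[-1]$ and $[1]$ respectively. To obtain a t-structure we must construct a truncation triangle for each $\cF \in \Coh(\cX)$.

Choose $k_0$ so that $\cF$ has no weights below $k_0$. Starting from $\cF^{(k_0)} := \cF$, define
$$\cP^{(k)} := {}^p\tau^{\le -k}\big(\cF^{(k)}_k\big), \qquad \cF^{(k+1)} := \Cone\big(p^*\cP^{(k)} \to \cF^{(k)}\big)$$
where the map is given by adjunction. All these objects are coherent, and $\cP^{(k)} \in \cC^{\le 0}$. The module $p^*\cP^{(k)}$ has no weights below $k$ and its weight $k$ component is $\cP^{(k)}$. So step $k$ leaves the lower weights unchanged and replaces the weight $k$ component by its truncation ${}^p\tau^{\ge 1-k}$. Consequently
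$$\cF'' := \colim_k \cF^{(k)} \quad \text{satisfies} \quad p_*\cF'' \in \cC^{\ge 1}.$$
Let $\cK^{(k)}$ be the fiber of $\cF \to \cF^{(k)}$ and put $\cF' := \colim_k \cK^{(k)}$. Then $\cK^{(k_0)}=0$ and we have exact triangles
\begin{equation}\label{eq:triangles}
\cF' \to \cF \to \cF'', \qquad \cK^{(k)} \to \cK^{(k+1)} \to p^*\cP^{(k)}.
\end{equation}

We first check orthogonality. If $\cG \in \Coh(\cX)^{\ge 1}$ then the mapping spaces $\Map(p^*\cP^{(k)},\cG) = \Map(\cP^{(k)},p_*\cG)$ are contractible. By \eqref{eq:triangles} so are the spaces $\Map(\cK^{(k)},\cG)$, and hence so is their limit $\Map(\cF',\cG)$.

Next we check coherence, using Lemma \ref{lem:Phi}. Each $\Phi p^*\cP^{(k)}$ lies in $\cC^{\le 0}$ and has no weights below $k$. So the objects $\Phi(\cK^{(k)})$ lie in $\cC^{\le 0}$ and stabilize in each weight, which gives $\Phi(\cF') \in \cC^{\le 0}$. On the other hand $\Phi(\cF'') \in \cC^{\ge 1}$ by part (1) of the lemma. This means that
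\begin{equation}\label{eq:image}
\Phi(\cF') \to \Phi(\cF) \to \Phi(\cF'')
\end{equation}
is the truncation triangle of $\Phi(\cF)$ in $\cC$. Its middle term is coherent, so its outer terms are too. By part (3) of the lemma $\cF'$ and $\cF''$ are coherent.

We have now constructed a t-structure, and $\Phi$ is t-exact because it preserves truncation triangles by \eqref{eq:image}. For any t-structure which makes $\Phi$ t-exact, part (2) of the lemma shows that a truncation of $\cF$ vanishes exactly when the same truncation of $\Phi(\cF)$ does. In other words,
\begin{equation}\label{eq:detect}
\Coh(\cX)^{\le n} = \Phi^{-1}\big(\Coh(\cN)^{\le n}\big), \qquad \Coh(\cX)^{\ge n} = \Phi^{-1}\big(\Coh(\cN)^{\ge n}\big).
\end{equation}
This proves uniqueness and boundedness. Finally, on hearts $\Phi$ is exact and kills no nonzero object. So the length of $\cF \in \Coh(\cX)^\heartsuit$ is at most that of $\Phi(\cF)$, which is finite.
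\end{proof}

\subsection{t-exactness of the Hall product}

Let $G,P,L$ be attached to a subspace $V' \subset V$ of dimension $a$ with quotient $V''$ of dimension $b$. The group $P$ acts through $L$ on the two off-diagonal blocks
\begin{align*}
W_+ &:= \ker(W_P \to W_L) = \textstyle\bigoplus_e \Hom(V''_{t(e)},V'_{h(e)}), \\
W_- &:= W_G/W_P = \textstyle\bigoplus_e \Hom(V'_{t(e)},V''_{h(e)}).
\end{align*}
Write $\oW_+$ for the copy of $W_+$ in $\oW_P$. Then $U_{j,l} := \Lambda^j(\oW_+^\vee) \otimes \Lambda^l(W_-^\vee)$ is a representation of $L \times T$ of weight $j+l$.

\begin{Proposition}\label{prop:exact}
For $\cF \in \Coh(\cX_a)$ and $\cG \in \Coh(\cX_b)$ the object $\Phi(\cF * \cG)$ is filtered by the objects
\begin{equation}\label{eq:pieces}
\Ind\big(U_{j,l}[j+l] \otimes (\Phi(\cF) \boxtimes \Phi(\cG))\big)\{-u-v\}, \qquad j,l \ge 0.
\end{equation}
In particular, the Hall product preserves coherence and is t-exact.
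\end{Proposition}
\begin{proof}
Put $\cE := \cF \boxtimes \cG$, so that $\Phi(\cE) = \Phi(\cF) \boxtimes \Phi(\cG)$. Both $m_*$ and $\mu_*$ are given by restriction of scalars followed by the induction functor $\Gamma := R\Gamma(G/P,-)$ from $P$-equivariant to $G$-equivariant modules. By the projection formula
\begin{equation}\label{eq:formula}
\Phi(m_*\pi^*\cE) \cong \Gamma\big(\C \otimes_{\C[W_G]} A_P \otimes_{A_L} \cE\big).
\end{equation}
We will filter the argument of $\Gamma$ as an equivariant $R_P$-module.

Consider the dg subalgebra $B := S_P \otimes_{S_L} A_L$ of $A_P$. Let $B_j \subset A_P$ be the $B$-submodule generated by products of at most $j$ elements of $\oW_P^\vee$. The differential takes $\oW_P^\vee$ into $S_P$, and $\oW_P^\vee/\oW_L^\vee = \oW_+^\vee$. So the $B_j$ form a finite filtration of $A_P$ by equivariant dg $B$-modules, with
$$B_j/B_{j-1} \cong \Lambda^j(\oW_+^\vee)[j] \otimes B.$$
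Since $B \otimes_{A_L} \cE = S_P \otimes_{S_L} \cE$, the argument of $\Gamma$ in \eqref{eq:formula} is filtered by the objects
$$\Lambda^j(\oW_+^\vee)[j] \otimes Z \otimes_{\C[W_L]} (R_P \otimes_{R_L} \cE), \qquad \text{where } Z := \C \otimes_{\C[W_G]} \C[W_P].$$

Here $Z$ is an equivariant complex of $\C[W_P]$-modules. The subspace $W_P \subset W_G$ is cut out by the linear forms $W_-^\vee$, so $H^{-l}(Z) = \Lambda^l(W_-^\vee)$, with $\C[W_P]$ acting by evaluation at zero. Filtering $Z$ by its standard truncations, we find that the argument of $\Gamma$ is filtered by the objects
$$U_{j,l}[j+l] \otimes \C \otimes_{\C[W_L]} (R_P \otimes_{R_L} \cE) = \rho^*\big(U_{j,l}[j+l] \otimes \Phi(\cE)\big).$$
Applying $\Gamma$ and the shifts $[u]\{-u-v\}$ gives \eqref{eq:pieces}.

The objects \eqref{eq:pieces} are coherent. The weights of $\cF * \cG$ are bounded below, because our algebras have nonnegative weights and $\Gamma$ preserves weights. So $\cF * \cG$ is coherent by Lemma \ref{lem:Phi}(3).

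Now suppose that $\cF$ and $\cG$ both lie in degrees $\le 0$ (resp. $\ge 0$). Then so does each object \eqref{eq:pieces}, by \eqref{eq:twist} and the t-exactness of $\Phi$, $\boxtimes$ and $\Ind$. Hence so does $\Phi(\cF * \cG)$, and by \eqref{eq:detect} so does $\cF * \cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:tstructure} provides the t-structures and shows that $\H_Q$ is abelian of finite length. By Proposition \ref{prop:exact} the Hall product is t-exact, so it restricts to a product on $\H_Q$ which is exact in each variable. The unit lies in $\H_Q$, since it is the trivial representation of $T$ in degree zero. The monoidal structure of Proposition \ref{prop:monoidal} therefore restricts to $\H_Q$.
\end{proof}

\begin{thebibliography}{BFM05}

\bibitem[AB10]{AB10} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

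\bibitem[AJS03]{AJS03} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. J. Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2523--2543.

\bibitem[AP06]{AP06} D. Abramovich and A. Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[BFM05]{BFM05} R. Bezrukavnikov, M. Finkelberg and I. Mirkovi\'c, \emph{Equivariant homology and K-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BGS96]{BGS96} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[Cau25]{Cau25} S. Cautis, \emph{Abelian Hall categories}, arXiv:2508.04631.

\bibitem[CW23]{CW23} S. Cautis and H. Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal{N}=2$ gauge theories}, arXiv:2306.03023.

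\bibitem[Lus84]{Lus84} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem[Pol07]{Pol07} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem[PS23]{PS23} M. Porta and F. Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023), 1113--1205.

\end{thebibliography}

\end{document}
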